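\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Global Existence of Solutions for the Relativistic Boltzmann Equation with Large Data and Cross Sections of Arbitrary Polynomial Growth on a Bianchi Type I Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global solutions of the homogeneous relativistic Boltzmann equation on any Bianchi type I space-time, for arbitrarily large data and for cut-off cross sections that grow like any positive power $g^a$ of the relative momentum. For $a\le2$, which includes the growth of the Fermi interaction, the solution is unique. For $a>2$, all its moments are finite outside a closed set of times of measure zero.
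\end{abstract}

\section{Introduction}
The Boltzmann equation describes a dilute gas through the density of its particles in phase space. Between two collisions a particle follows a geodesic. Binary elastic collisions enter through a quadratic operator, which is determined by the cross section $\sigma(g,\theta)$, a function of the relative momentum $g$ and of the scattering angle $\theta$. In a hot gas, what matters most is the growth of $\sigma$ for large $g$, say $\sigma\sim g^a$. For instance, the four-fermion contact interaction used to model neutrino scattering has $a=2$, and contact interactions of higher order have $a>2$.

For spatially homogeneous solutions with large data, the following is known.
\begin{itemize}
\item[1)] In the non-relativistic case, Arkeryd \cite{Ark} built an $L^1$ theory on weak compactness and on the inequality of Povzner \cite{Pov}. Desvillettes \cite{Des} showed that hard potentials create moments. Mischler and Wennberg \cite{MW} proved existence and uniqueness for data of finite mass and energy, and Lu and Mouhot \cite{LM} treated measures.
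\item[2)] In the relativistic case, Noutchegueme, Dongo and Takou \cite{NDT} proved global existence and uniqueness on a locally rotationally symmetric Bianchi type I space-time. They assume that the scale factors are bounded from below and that the collision kernel is bounded, so that $\sigma$ decays at high energy. Lee and Rendall \cite{LR} proved a relativistic Povzner inequality and treated $\sigma=g^a\sin^\gamma\theta$, with $-2<\gamma\le-1$ and $0\le a\le\gamma+2$, on the Minkowski and the expanding flat Robertson--Walker space-times. Strain and Yun \cite{SY} developed the theory on Minkowski space-time for cross sections of at most linear growth. For $\sigma\approx g$ their data have finite entropy and a finite second moment; see also \cite{JSY}. Recently, Lee, Nungesser, Stalker and Tod \cite{LNST} obtained global solutions for massless particles on Minkowski space-time when $0\le a\le1$.
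\end{itemize}
These results stop at $a=1$. For the inhomogeneous equation on Minkowski space-time, renormalized solutions are constructed in \cite{DE,JM}, and Wang \cite{Wang} points out that for $a>2$ even local existence for bounded data is unknown. For the coupling to the Einstein equations, which we do not consider, see \cite{LN1,LN2,LLN}.

Our aim is to remove the restriction on the growth. We work on an arbitrary Bianchi type I space-time, with no further symmetry, no monotonicity and no uniform lower bound on the metric, and we prove the following.
\begin{itemize}
\item For $0<a<2$, every datum of finite energy gives a unique global solution. The same holds for $a=2$ if the datum has one more logarithmic moment (Theorem \ref{T1}).
\item For every $a\ge2$, every datum of finite energy and entropy gives a global solution. Outside a closed null set of times, this solution has all its moments and satisfies the energy balance (Theorem \ref{T2}).
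\end{itemize}
To our knowledge, the uniqueness for $1<a\le2$ and the existence for $a\ge2$ are new even on Minkowski space-time.

The difficulty is that two particles of energies $w$ and $w_*$ collide at a rate of order $(ww_*)^{a/2}$. This is a product, whereas the non-relativistic rate behaves like a sum. At $a=2$, collisions between two fast particles may therefore raise the high moments as quickly as collisions with slow particles lower them. For $a>2$, the energy does not even control the collision frequency. We use two new estimates. For $a=2$, we show that energy moving to infinity would have to leave a fixed amount behind at every dyadic scale, which is impossible (Proposition \ref{P:tight}). For $a>2$, we show that the entropy production controls the time integral of the collision frequency, with a logarithm to spare (Proposition \ref{P:ent}).

Section 2 fixes the notations, states the equation and the hypotheses, and outlines the strategy. Section 3 introduces the approximating operators and proves the a priori estimates. Section 4 contains the two global existence theorems.

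\section{Notations, function spaces and the relativistic Boltzmann equation}
\subsection{Notations and function spaces}
The space-time is $[0,\infty)\times\R^3$ with the metric
\[
-dt^2+h_{ij}(t)\,dx^idx^j ,
\]
where $h(t)$ is any $C^1$ family of positive definite symmetric matrices. The particles have unit mass. We denote by $v\in\R^3$ the covariant components of the spatial momentum, which are constant along geodesics. The orthonormal components and the energy are
\[
p=h(t)^{-1/2}v,\qquad w=w(t,v)=\sqrt{1+|p|^2}.
\]
If $\kappa(t)$ is half the operator norm of $h^{-1/2}\dot h\,h^{-1/2}$, then
\begin{equation}\label{dw}
|\partial_tw|\le\kappa(t)\,w .
\end{equation}
For $k\ge0$ we set $\|f\|_k=\int_{\R^3}|f|\,w^k\,dv$, and we call $L^1_k$ the corresponding space. The norm depends on $t$, but by \eqref{dw} these norms are uniformly equivalent on bounded time intervals. The particle number is $\|f\|_0$, the energy is $\|f\|_1$, and the entropy functional is $H(f)=\int f\log f\,dv$.

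\subsection{The relativistic Boltzmann equation}
We use the centre of momentum description of collisions \cite{Str}. For two momenta $v,v_*$ we set
\[
E=w+w_*,\qquad P=p+p_*,\qquad s=E^2-|P|^2,\qquad g=\sqrt{s-4}.
\]
Let $\mathcal L$ be the pure boost that sends $(\sqrt s,0)$ to $(E,P)$. There is a unit vector $\nu$ such that
\[
(w,p)=\tfrac12\mathcal L(\sqrt s,g\nu),\qquad (w_*,p_*)=\tfrac12\mathcal L(\sqrt s,-g\nu).
\]
The outgoing momenta $v',v_*'$ are obtained by replacing $\nu$ with $\omega\in S^2$, and $\cos\theta=\nu\cdot\omega$. With $\xi=gP/(\sqrt s\,E)$ we have $|\xi|<1$ and
\begin{equation}\label{en}
w_*=\tfrac E2(1-\xi\cdot\nu),\qquad w'=\tfrac E2(1+\xi\cdot\omega),\qquad w_*'=\tfrac E2(1-\xi\cdot\omega).
\end{equation}
Put $W=g\sqrt s\,\sigma(g,\theta)$. The equation for $f(t,v)$ is
\begin{equation}\label{B}
\partial_tf=Q(f,f)=\int_{\R^3}\int_{S^2}\frac{W}{\sqrt{\det h}\;ww_*}\,(f'f_*'-ff_*)\,d\omega\,dv_* ,
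\end{equation}
where $f_*=f(t,v_*)$, $f'=f(t,v')$ and $f'_*=f(t,v'_*)$. We write $Q=Q^+-Q^-$ for the splitting into gain and loss terms.

We assume that $\sigma\ge0$ is a Borel function and that there are constants $\beta>0$, $C_1,c_1>0$, $s_1\ge4$ and $\delta\in(0,\frac14)$ such that
\begin{align}
\int_{S^2}W\,d\omega&\le C_1s^{1+\beta}\qquad\text{for } s\ge4,\label{H1}\\
\int_{|\cos\theta|\le1-4\delta}W\,d\omega&\ge c_1s^{1+\beta}\qquad\text{for } s\ge s_1.\label{H2}
\end{align}
These hypotheses hold for $\sigma=g^a\sigma_0(\theta)$, with $a=2\beta$, whenever $\sigma_0\ge0$ is integrable on $S^2$ and not zero almost everywhere. Thus $\beta=1$ corresponds to $a=2$.

We define the collision measure and the collision rate by
\[
d\mu=\frac{W\,d\omega\,dv_*\,dv}{\sqrt{\det h}\;ww_*},\qquad
B(t,v,v_*)=\int_{S^2}\frac{W\,d\omega}{\sqrt{\det h}\;ww_*}.
\]
The two-body phase space formula reads $dp\,dp_*/(ww_*)=\frac{g}{2\sqrt s}\,dE\,dP\,d\nu$. It shows that $\mu$ is invariant under the exchange of the two particles, and under the exchange of the incoming and outgoing pairs. Hence, whenever $Q^\pm(f,f)\varphi$ are integrable,
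\begin{equation}\label{weak}
\int Q(f,f)\varphi\,dv=\frac12\int ff_*\,\Delta\varphi\,d\mu=\int_{w_*\le w}ff_*\,\Delta\varphi\,d\mu,
\end{equation}
where $\Delta\varphi=\varphi'+\varphi_*'-\varphi-\varphi_*$. In particular $\Delta1=\Delta w=0$.

\begin{definition}
A global solution with datum $f_0$ is a measurable function $f\ge0$ such that $\|f(t)\|_1$ is locally bounded, $Q^\pm(f,f)\in L^1_{\rm loc}([0,\infty)\times\R^3)$, and, for every $t\ge0$,
\begin{align}
f(t)&=f_0+\int_0^tQ(f,f)\,d\tau\quad\text{a.e. in }\R^3,\label{mild}\\
\|f(t)\|_1&\le\|f_0\|_1+\int_0^t\!\!\int f\,\partial_tw\,dv\,d\tau.\label{ei}
\end{align}
We call the case of equality in \eqref{ei} the energy balance.
\end{definition}
On Minkowski space-time, \eqref{ei} says that the energy never exceeds its initial value. If $f_0=0$ it forces $f=0$, so we suppose from now on that $0\le f_0\in L^1_1$ and $N=\|f_0\|_0>0$.

The strategy has three parts.
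\begin{itemize}
\item[a)] We truncate $Q$ in a way that keeps the large-angle collisions between a fast and a slow particle.
\item[b)] We show that these collisions create moments as long as the tail of $w^\beta f$ is small, and we estimate this tail.
\item[c)] We pass to the limit, strongly if $\beta\le1$ and weakly if $\beta\ge1$.
\end{itemize}

\section{Preliminary results and approximating operators}
Fix $T>0$ and set
\[
\mathcal E=\|f_0\|_1\exp\int_0^T\kappa,\qquad L=4\mathcal E/N,\qquad R_0=L\max(s_1,\delta^{-2}).
\]
All times lie in $[0,T]$. The positive constants $C$ and $c$ may depend on $T,h,\sigma,f_0$ and on the order of a moment. They never depend on the index $n$ of the approximation. The collisions mentioned in a) are those of the set
\[
G=\{w_*\le L,\quad w\ge R_0,\quad|\cos\theta|\le1-4\delta\}.
\]

\begin{proposition}\label{P:kin}
\begin{itemize}
\item[1)] We have $w/w_*\le s\le4ww_*$ and $s\le4w'w'_*$. Moreover,
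\begin{equation}\label{rate}
B\le\frac{Cs^{1+\beta}}{ww_*}\le C(ww_*)^\beta .
\end{equation}
\item[2)] If, for some $\omega$, one of $w,w_*,w',w_*'$ is at most $R$, then $s\le4RE$ and $B\le CR^{1+\beta}E^\beta$.
\item[3)] On $G$, both $w'$ and $w_*'$ lie in $[\delta w,(1-\frac\delta2)w]$. For $w_*\le L$ and $w\ge R_0$, the angles $|\cos\theta|\le1-4\delta$ contribute at least $cw^\beta$ to $B$.
\end{itemize}
\end{proposition}
\textbf{Proof.} 1) We have $s=2+2(ww_*-p\cdot p_*)$. The upper bound follows from $1+|p||p_*|\le ww_*$, and it also applies to the outgoing pair. The lower bound follows from $ww_*-p\cdot p_*\ge w(w_*-|p_*|)\ge w/(2w_*)$. Then \eqref{H1} gives \eqref{rate}.

2) This follows from 1) and from $ww_*\ge E/2$.

3) By \eqref{en}, $|\xi-\nu|^2\le2(1-\xi\cdot\nu)=4w_*/E$, which is at most $4\delta^2$ on $G$. Hence $|\xi\cdot\omega|\le|\cos\theta|+2\delta\le1-2\delta$, and $w',w'_*\in[\delta E,(1-\delta)E]$. Since $w\le E\le(1+\delta^2)w$, the first claim follows. Finally $s\ge w/L\ge s_1$, so by \eqref{H2} the contribution to $B$ is at least $c(w/L)^{1+\beta}/(wL)$. $\Box$

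\begin{definition}
Let $\lambda_n(t)=n\exp\int_0^t\kappa$ and $\Omega_n(t)=\{v:w(t,v)\le\lambda_n(t)\}$. The operator $Q_n$ and the measure $\mu_n$ are obtained from $Q$ and $\mu$ by keeping only the collisions for which $v,v_*,v',v'_*$ all belong to $\Omega_n(t)$.
\end{definition}
By \eqref{dw}, the sets $\Omega_n(t)$ increase with $t$. The measure $\mu_n$ has the same symmetries as $\mu$, so \eqref{weak} holds for $Q_n$.

\begin{proposition}\label{P:app}
The equation $\partial_tf_n=Q_n(f_n,f_n)$ with $f_n(0)=f_0\one_{\Omega_n(0)}$ has a unique global solution $0\le f_n\in C([0,\infty);L^1)$. It vanishes outside $\Omega_n(t)$, conserves the particle number and satisfies the energy balance, so that $\|f_n(t)\|_1\le\mathcal E$. For $n$ large and every function $\varphi(v)\ge0$,
\begin{equation}\label{good}
\int_G\varphi\,f_nf_{n*}\,d\mu_n\ge c\int_{w\ge R_0}\varphi\,w^\beta f_n\,dv .
\end{equation}
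\end{proposition}
\textbf{Proof.} On $[0,T]$ the truncated rate is bounded by some number $b$. Hence $Q_n$ is locally Lipschitz on $L^1$, which gives uniqueness.

The map $\Gamma(f)=Q_n(f,f)+b\|f\|_0f$ is non-negative and increasing on non-negative functions, and $\|\Gamma(f)\|_0=b\|f\|_0^2$. Let $N_n=\|f_n(0)\|_0$. Starting from $0$, iterate the map
\[
f\longmapsto e^{-bN_nt}f_n(0)+\int_0^te^{-bN_n(t-\tau)}\Gamma(f(\tau))\,d\tau .
\]
The iterates increase and their integrals are at most $N_n$, so they converge to a fixed point $f_n$. Its integral $m(t)$ solves $m'+bN_nm=bm^2$ with $m(0)=N_n$. Thus $m=N_n$, and $f_n$ solves the equation. Since $T$ is arbitrary, $f_n$ is global.

If $v\notin\Omega_n(t)$, then $\partial_tf_n(\cdot,v)=0$ on $[0,t]$, so $f_n(t,v)=0$. The energy balance follows from \eqref{weak}, and the bound by $\mathcal E$ from \eqref{dw}.

For $n$ large, $N_n\ge N/2$, and so $\int_{w\le L}f_n\,dv\ge N/2-\mathcal E/L=N/4$. In a collision of $G$, the largest of the four energies is $w$. Such a collision is therefore kept whenever $v\in\Omega_n(t)$, and \eqref{good} follows from Proposition \ref{P:kin}, 3). $\Box$

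\medskip
From now on $n$ is large enough for \eqref{good} to hold. We measure the tail of $f_n$ by
\[
\Theta_n(t,R)=\int_{w>R}w^\beta f_n(t)\,dv,\qquad R\ge1 .
\]
The next statement is an estimate of Povzner type, as in \cite{LR,SY}. It holds for all $\beta$, provided that the tail is small.

\begin{proposition}\label{P:pov}
Let $(\Phi,k)$ be one of the following pairs:
\begin{itemize}
\item[i)] $\Phi=w^k$, with $k>1$;
\item[ii)] $\Phi=(w-R')_+^\beta$ and $k=\beta$, when $\beta>1$ and $R'\ge1$;
\item[iii)] $\Phi=w\log w$ and $k=1$, when $\beta=1$.
\end{itemize}
There is $\varepsilon_k>0$, independent of $n,R,R'$, such that at almost every time at which $\Theta_n(t,R)\le\varepsilon_k$,
\begin{equation}\label{pov}
\frac d{dt}\int\Phi f_n\,dv\le-c\|f_n\|_{k+\beta}+C',
\end{equation}
where $C'$ may depend on $R$ and $R'$. Consequently, if $k>1$ and $\Theta_n(t,R)\le\varepsilon_k$ on $[t_0,t_1]$, then on this interval
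\begin{equation}\label{mom}
\|f_n(t)\|_k\le C'(t-t_0)^{-(k-1)/\beta},\qquad\|f_n(t)\|_k\le\max(C',\|f_n(t_0)\|_k).
\end{equation}
\end{proposition}
\textbf{Proof.} Put $\gamma=k-\frac12\min(\beta,1)$. We claim that there are positive constants $\alpha_0,\alpha_1,A$, of which only $A$ depends on $R'$, such that for $w_*\le w$
\begin{equation}\label{claim}
\begin{gathered}
\Delta\Phi\le\min(\alpha_1w^k,\,Aw_*w^\gamma),\qquad|w\Phi'(w)|\le Aw^{\gamma+\beta},\\
\Delta\Phi\le-\alpha_0w^k+Aw^\gamma\quad\text{on }G .
\end{gathered}
\end{equation}
The bound on $\Phi'$ is clear.

In cases i) and ii), $\Phi$ is convex and $\Phi(0)=0$, so
\[
\Delta\Phi\le\Phi(E)-\Phi(w)\le k2^{k-1}w^{k-1}w_*.
\]
On $G$ we have $\Phi(w')+\Phi(w'_*)\le(1-\frac\delta2)^{k-1}w^{k-1}(w+L)$. In case ii) we also use $\Phi(w)\ge w^k-kR'w^{k-1}$. This gives \eqref{claim} with $\alpha_0=1-(1-\frac\delta2)^{k-1}$.

In case iii),
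\[
\Delta\Phi\le E\log E-w\log w-w_*\log w_*\le w_*\big(1+\log(1+w/w_*)\big)\le2w,
\]
and on $G$ we have $\Delta\Phi\le w\log(1-\frac\delta2)+L\log w$. This proves the claim.

By \eqref{claim}, for $w_*\le w$,
\[
\Delta\Phi\le-\alpha_0w^k\one_G+\alpha_1w^k\one_{w_*>R}+ARw^\gamma .
\]
We insert this in \eqref{weak} and use \eqref{dw}, \eqref{rate}, \eqref{good} and $\|f_n\|_\beta\le R^\beta N+\Theta_n$. This gives
\[
\frac d{dt}\int\Phi f_n\,dv\le-(c\alpha_0-C\alpha_1\Theta_n)\|f_n\|_{k+\beta}+C'(1+\Theta_n)\|f_n\|_{\gamma+\beta}+C .
\]
Take $\varepsilon_k=c\alpha_0/(2C\alpha_1)$. Since $\gamma<k$, Young's inequality gives \eqref{pov}.

For $k>1$, H\"older's inequality and $\|f_n\|_1\le\mathcal E$ give $\|f_n\|_{k+\beta}\ge c\|f_n\|_k^{1+\beta/(k-1)}$. So $y=\|f_n\|_k$ satisfies $y'\le C'-cy^{1+\beta/(k-1)}$, and \eqref{mom} follows. $\Box$

\medskip
We now show that for $\beta\le1$ the tail is small at all times. The case $\beta=1$ is the main point.

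\begin{proposition}\label{P:tight}
Let $\beta\le1$ and $U_R(t)=\int(w-R)_+f_n(t)\,dv$. There is a constant $C_2$ such that
\begin{equation}\label{lip}
|U_R(t)-U_R(t')|\le C_2R\,|t-t'|\qquad\text{for all }R\ge1 .
\end{equation}
Moreover, $\Theta_n(t,R)\to0$ as $R\to\infty$, uniformly in $n$ and in $t\in[0,T]$.
\end{proposition}
\textbf{Proof.} Since $(w-R)_+=w-\min(w,R)$, we have $|\Delta(w-R)_+|\le2R$. Then \eqref{lip} follows from $B\le Cww_*$ and \eqref{dw}. If $\beta<1$, we have $\Theta_n\le R^{\beta-1}\mathcal E$. We suppose from now on that $\beta=1$.

\textbf{Step 1: the number of particles above the scale $R$.} For $R\ge R_0$ set
\[
\chi_R(w)=\min(w/R,1)^2,\qquad X_R(t)=\int\chi_R\,f_n(t)\,dv .
\]
We claim that
\begin{equation}\label{X}
X_R'\ge c\,U_{R/\delta}-CRX_R .
\end{equation}
Since $|\partial_t\chi_R(w)|\le2\kappa\chi_R(w)$, the time dependence of $w$ contributes at least $-CX_R$. We split the collisions with $w_*\le w$ into three classes.
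\begin{itemize}
\item[1)] The collision is in $G$ and $w\ge R/\delta$. Then $w,w',w'_*\ge R$ and $w_*\le R/2$, so $\Delta\chi_R\ge\frac34$. By \eqref{good}, these collisions contribute at least $cU_{R/\delta}$.
\item[2)] $w\le2R$. Then $\Delta\chi_R\ge-2\chi_R(w)$ and $B\le CRw_*$. The contribution is at least $-CR\mathcal EX_R$.
\item[3)] $w>2R$, and the collision is not in class 1). One outgoing energy exceeds $R$, so
\[
\Delta\chi_R=\chi_R(\min(w',w'_*))-\chi_R(w_*)\ge-\chi_R(w_*).
\]
The left-hand side can be negative only if $\min(w',w_*')<R$. In that case Proposition \ref{P:kin} gives $s\le8Rw$, and hence $B\le Cs^2/(ww_*)\le Cs\le CRw$. The contribution is again at least $-CR\mathcal EX_R$.
\end{itemize}
This proves \eqref{X}.

\textbf{Step 2: summation over the scales.} Let $\Lambda\ge(R_0/\delta)^2$ and $t\in[0,T]$. Suppose that
\[
m=U_\Lambda(t)-U_{\sqrt\Lambda}(0)>0,
\]
and note that $m\le\mathcal E$. Consider the scales $R=2^j\delta\sqrt\Lambda$, where $j$ is an integer and $0\le j\le\log_2\sqrt\Lambda$.

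For each of them $\sqrt\Lambda\le R/\delta\le\Lambda$, so $U_{R/\delta}(t)-U_{R/\delta}(0)\ge m$. Put $\ell=m\delta/(2C_2R)$. By \eqref{lip}, $t\ge2\ell$ and $U_{R/\delta}\ge m/2$ on $[t-\ell,t]$. We integrate \eqref{X} over this interval. Since $R\ell\le C$, we obtain
\[
RX_R(t)\ge cR\int_{t-\ell}^te^{-CR(t-\tau)}\,m\,d\tau\ge cm^2 .
\]
On the other hand, summing over these scales,
\[
\sum_RR\chi_R(w)=\sum_{R\le w}R+\sum_{R>w}\frac{w^2}R\le4w .
\]
Therefore $cm^2\log\Lambda\le4\mathcal E$. We conclude that, whatever the sign of $m$,
\[
U_\Lambda(t)\le\int(w-\sqrt\Lambda)_+f_0\,dv+\frac C{\sqrt{\log\Lambda}} .
\]
Since $\Theta_n(t,2\Lambda)\le2U_\Lambda(t)$, the proof is complete. $\Box$

\medskip
For $\beta>1$ we have no such bound at every time, but the entropy gives one on average.

\begin{proposition}\label{P:ent}
Let $\beta\ge1$ and $f_0\log f_0\in L^1$. Then
\begin{equation}\label{ent}
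\sup_{t\le T}\int f_n|\log f_n|\,dv\le C,\qquad\int_0^T\!\!\int f_n\,w^\beta\log w\,dv\,dt\le C .
\end{equation}
\end{proposition}
\textbf{Proof.} \textbf{Step 1: an entropy inequality.} We show that
\begin{equation}\label{Hth}
H(f_n(t))+\frac14\int_0^t\!\!\int_G\big(f_nf_{n*}\log w-f_n'f_{n*}'\,w\big)\,d\mu_n\,d\tau\le H(f_n(0)).
\end{equation}
We regularize the logarithm by a truncation, in the manner of \cite{Ark}. Fix $n$ and let $\Omega=\Omega_n(T)$, a bounded set. For $0<\epsilon<1/e$ let $[x]=\min(\max(x,\epsilon),1/\epsilon)$. Let $\eta_\epsilon$ be the $C^1$ function on $\R$ that equals $x\log x$ on $[\epsilon,1/\epsilon]$ and is affine on each side of this interval. Then $\eta_\epsilon'(x)=1+\log[x]$, and $\eta_\epsilon$ increases as $\epsilon\downarrow0$. For $x\ge0$ it is at least $-1/e$ and tends to $x\log x$.

The equation $\partial_tz=Q_n([z],[z])$ with $z(0)=f_n(0)$ is globally Lipschitz in $L^1(\Omega)$. Call $z_\epsilon$ its solution. In the norm of $L^1(\Omega)$,
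\[
\|[z_\epsilon]-f_n\|\le\|z_\epsilon-f_n\|+\|[f_n]-f_n\| .
\]
The last term is bounded and tends to $0$ for each $t$. Since $Q_n$ is locally Lipschitz, Gronwall's lemma shows that $z_\epsilon(t)$ and $[z_\epsilon(t)]$ stay bounded in $L^1(\Omega)$ and converge there to $f_n(t)$.

With $Z=[z_\epsilon][z_{\epsilon*}]$, the symmetries of $\mu_n$ give
\[
\frac d{dt}\int_\Omega\eta_\epsilon(z_\epsilon)\,dv=-\frac14\int(Z-Z')\log\frac Z{Z'}\,d\mu_n .
\]
The integrand is non-negative. Moreover, for all real $\psi$,
\[
(Z-Z')\log\frac Z{Z'}\ge Z\log\frac Z{Z'}-Z\ge Z\psi-Z'e^\psi .
\]
We use this on $G$ with $\psi=\log w$, which is bounded on $\Omega$. We integrate in time. At time $0$ we bound $\eta_\epsilon$ from above by $x\log x$, and at time $t$ we bound it from below by $\eta_{\epsilon_0}$, where $\epsilon_0>\epsilon$. Letting first $\epsilon\to0$ and then $\epsilon_0\to0$ gives \eqref{Hth}.

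\textbf{Step 2: the reverse collisions.} Exchange the incoming and outgoing pairs in $\int_Gf'_nf'_{n*}w\,d\mu_n$. We obtain the integral of $f_nf_{n*}w'$ over collisions for which $w'_*\le L$ and $\delta w'\le w,w_*\le w'$. For these collisions
\[
w'\le w/\delta,\qquad s\le4Lw/\delta,\qquad w_*\ge\delta w .
\]
By \eqref{rate}, $B\le Cw^{\beta-1}$ for them, and hence $\int_Gf'_nf'_{n*}w\,d\mu_n\le CN\|f_n\|_\beta$.

Together with \eqref{good}, this shows that the inner integral in \eqref{Hth} is at least
\[
c\int_{w\ge R_0}f_nw^\beta\log w\,dv-C\|f_n\|_\beta\ \ge\ \frac c2\int f_nw^\beta\log w\,dv-C .
\]
Finally, $x\log x\ge-xw-e^{-w}$ for $x\ge0$, so the negative part of $f_n\log f_n$ has integral at most $C$. Since $H(f_n(0))\le\|f_0\log f_0\|_0$, both bounds in \eqref{ent} follow from \eqref{Hth}. $\Box$

\section{The global existence theorems}
In both theorems the metric is arbitrary and the cross section satisfies \eqref{H1} and \eqref{H2}.

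\begin{theorem}\label{T1}
Let $0<\beta\le1$ and $0\le f_0\in L^1_1$. If $\beta=1$, suppose also that $f_0\,w\log w\in L^1$. Then \eqref{B} has exactly one global solution $f$ with datum $f_0$. It belongs to $C([0,\infty);L^1_1)$, conserves the particle number and satisfies the energy balance. For every $T>0$ and $k>1$ there is $C$ such that, for $0<t\le T$,
\begin{equation}\label{gen}
\|f(t)\|_k\le Ct^{-(k-1)/\beta},\qquad\|f(t)\|_k\le\max(C,\|f_0\|_k).
\end{equation}
\end{theorem}
\textbf{Proof.} \textbf{Step 1: uniform bounds.} By Propositions \ref{P:pov} and \ref{P:tight}, the $f_n$ satisfy \eqref{gen} uniformly in $n$. In particular $\|f_n(t)\|_{1+\beta}\le C/t$. When $\beta=1$, \eqref{pov} with $\Phi=w\log w$ also gives
\begin{equation}\label{M2}
\int_0^T\|f_n\|_2\,dt\le C .
\end{equation}
Write $\partial_tf_n=Q(f_n,f_n)+r_n$. By \eqref{rate}, $\|r_n\|_0\le C$. Every discarded collision has $E>n$, so
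\[
\|r_n\|_0\le\|r_n\|_1\le\frac1n\int f_nf_{n*}E^2\,d\mu\le\frac Cn\|f_n\|_{2+\beta}.
\]
Hence $\int_0^T\|r_n\|_0\,dt\to0$, and $\int_\rho^T\|r_n\|_1\,dt\to0$ for every $\rho>0$.

\textbf{Step 2: a comparison inequality.} We treat existence and uniqueness together. Let $\tilde f_n$ be either $f_{m_n}$, where $m_n\ge n$ is any sequence, or one fixed solution with datum $f_0$. Let $\tilde r_n$ be $r_{m_n}$ or $0$ accordingly. Set
\[
u=f_n-\tilde f_n,\qquad D_j(t)=\|u(t)\|_j .
\]
Note that $D_1(0)\to0$ as $n\to\infty$. By \eqref{rate} and the energy bounds,
\begin{equation}\label{D0}
D_0(t)\le D_0(0)+C\int_0^tD_\beta\,d\tau+\int_0^T(\|r_n\|_0+\|\tilde r_n\|_0)\,d\tau ,
\end{equation}
and also $D_0(t)\le D_0(0)+Ct$.

To estimate $D_1$ we use a one-sided argument, an idea taken from \cite{LM}. It requires no higher moment of $\tilde f_n$. Let $\varphi=w\one_{u>0}$. This function is bounded, because $u>0$ only where $f_n>0$. Omitting the index $n$, we claim that
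\[
(ff_*-\tilde f\tilde f_*)\,\Delta\varphi\le w_*f_*|u|+wf|u_*| .
\]
Indeed, $0\le\varphi'+\varphi'_*\le E$. So the left-hand side is non-positive if $u$ and $u_*$ are both positive or both non-positive. If $u>0\ge u_*$, then
\[
-w\le\Delta\varphi\le w_*,\qquad\tilde f\le f,\qquad ff_*-\tilde f\tilde f_*=uf_*+\tilde fu_*,
\]
which gives the claim. The remaining case is symmetric. By \eqref{weak} and \eqref{rate} we deduce
\[
\frac d{dt}\|u_+\|_1\le\kappa D_1+C\|f_n\|_{1+\beta}D_\beta+\|r_n\|_1+\|\tilde r_n\|_1 .
\]
The energy balance for $f_n$ and the inequality \eqref{ei} for $\tilde f_n$ give
\[
D_1(t)=2\|u_+(t)\|_1+\|\tilde f_n(t)\|_1-\|f_n(t)\|_1\le2\|u_+(t)\|_1+D_1(0)+\int_0^t\kappa D_1\,d\tau .
\]
For $t\le\rho$ and $R\ge1$ we use $w\le R+(w-R)_+$, $u_+\le f_n$ and \eqref{lip}, and get
\[
\|u_+(t)\|_1\le RD_0(0)+CR\rho+\int(w-R)_+f_0\,dv .
\]
Combining the last three inequalities, we have for all $t\le T$
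\begin{equation}\label{D1}
D_1(t)\le e_n(\rho,R)+C\int_0^tD_1\,d\tau+C\int_0^t\one_{\tau>\rho}\,\|f_n\|_{1+\beta}D_\beta\,d\tau ,
\end{equation}
where, by Step 1,
\[
\limsup_{n\to\infty}e_n(\rho,R)\le CR\rho+2\int(w-R)_+f_0\,dv .
\]
This bound tends to $0$ if we let first $\rho\to0$ and then $R\to\infty$.

\textbf{Step 3: convergence.} Let $d_j(t)=\limsup_n\sup_{[0,t]}D_j$. These functions are bounded and non-decreasing for $j\le1$. We show that $d_1(T)=0$.

If $\beta=1$, then \eqref{M2}, \eqref{D1} and Gronwall's lemma give $D_1\le Ce_n(\rho,R)$, and the result follows.

If $\beta<1$, then \eqref{D0} gives $d_0(t)\le Ctd_\beta(t)$, and H\"older's inequality gives $d_\beta\le d_0^{1-\beta}d_1^\beta$. Hence $d_\beta(t)\le Ct^{1/\beta-1}d_1(t)$. We take the upper limit in \eqref{D1} by Fatou's lemma, using $\|f_n\|_{1+\beta}\le C/\tau$. We then let $\rho\to0$ and $R\to\infty$, and obtain
\[
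d_1(t)\le C\int_0^t\big(1+\tau^{1/\beta-2}\big)\,d_1(\tau)\,d\tau .
\]
The weight is integrable, so $d_1=0$.

\textbf{Step 4: conclusion.} The first choice of $\tilde f_n$ shows that $(f_n)$ is a Cauchy sequence in $C([0,T];L^1_1)$ for every $T$. By \eqref{rate}, $Q^\pm$ are locally Lipschitz from $L^1_1$ to $L^1$. So the limit $f\ge0$ satisfies \eqref{mild}. It inherits the conservation of the particle number and the energy balance, and it satisfies \eqref{gen} by Fatou's lemma. The second choice of $\tilde f_n$ shows that every solution with datum $f_0$ equals $f$. $\Box$

\medskip
We turn to arbitrary growth. The description of the regular times below follows the pattern of Leray's theorem for the Navier--Stokes equations \cite{Ler}.

\begin{theorem}\label{T2}
Let $\beta\ge1$ be arbitrary. Let $0\le f_0\in L^1_1$ with $f_0\log f_0\in L^1$. Then \eqref{B} has a global solution $f$ with datum $f_0$ and with the following properties.
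\begin{itemize}
\item[1)] It conserves the particle number, and $\int_0^T\!\int f\,w^\beta\log w\,dv\,dt<\infty$ for every $T$.
\item[2)] There is an open set $\mathcal R\subset(0,\infty)$, with complement of measure zero, on which every moment $\|f(t)\|_k$ is locally bounded and the energy balance holds. If $\beta=1$, then $\mathcal R=(0,\infty)$. If $f_0\in L^1_\beta$, then $\mathcal R$ contains an interval $(0,l)$.
\item[3)] Suppose that $\|f(t)\|_{2\beta}$ is bounded on $[t_0,t_1]$. Then $f$ coincides on $[t_0,t_1]$ with every solution that has this property and takes the same value at $t_0$.
\end{itemize}
\end{theorem}
\textbf{Proof.} \textbf{Step 1: compactness.} We follow the weak compactness method of \cite{Ark}. By \eqref{ent}, for $\Lambda\ge2$,
\begin{equation}\label{ui}
\int_0^T\Theta_n(t,\Lambda)\,dt\le\frac C{\log\Lambda} .
\end{equation}
Let $\varphi(v)$ be bounded and of compact support. By Proposition \ref{P:kin}, 2),
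\begin{equation}\label{K}
\int_{S^2}\big(|\varphi|+|\varphi_*|+|\varphi'|+|\varphi'_*|\big)\frac{W\,d\omega}{\sqrt{\det h}\;ww_*}\le C_\varphi E^\beta .
\end{equation}
Therefore, for $t'<t$,
\[
\Big|\int(f_n(t)-f_n(t'))\varphi\,dv\Big|\le C_\varphi\int_{t'}^t\|f_n\|_\beta\,d\tau\le C_\varphi\Big(\Lambda^\beta(t-t')+\frac1{\log\Lambda}\Big).
\]
So the functions $t\mapsto\int f_n\varphi\,dv$ are equicontinuous. By \eqref{ent}, the energy bound and the Dunford--Pettis theorem, all the $f_n(t)$ with $t\le T$ lie in one weakly compact subset of $L^1$.

By the Arzel\`a--Ascoli theorem and a diagonal argument in $T$, a subsequence, still written $f_n$, satisfies $f_n(t)\rightharpoonup f(t)$ in $L^1$ for every $t\ge0$. The limit is non-negative and weakly continuous in time, hence measurable, and $\|f(t)\|_0=N$. By lower semicontinuity it satisfies $\|f(t)\|_1\le\mathcal E$, the second bound in \eqref{ent}, and \eqref{ui}. This gives 1). By \eqref{K}, $Q^\pm(f,f)$ are locally integrable.

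\textbf{Step 2: passage to the limit.} For each $t$, the products $f_nf_{n*}$ converge weakly to $ff_*$ in $L^1(\R^6)$. Indeed, they are uniformly integrable and tight, and they converge against product test functions. We split the integral in
\[
\int f_n(t)\varphi\,dv=\int f_n(0)\varphi\,dv+\frac12\int_0^t\!\!\int f_nf_{n*}\,\Delta\varphi\,d\mu_n\,d\tau
\]
according to whether $E\le2\Lambda$ or $E>2\Lambda$.

On the first part, $\mu_n=\mu$ as soon as $n\ge2\Lambda$, and the integral over $\omega$ is bounded by \eqref{K}. This part therefore converges, by weak convergence at each time and dominated convergence in time. By \eqref{K} and \eqref{ui}, the second part is at most $C_\varphi/\log\Lambda$, for $f_n$ as well as for $f$. Letting $\Lambda\to\infty$, we find that $f$ satisfies \eqref{mild}.

Since $|\partial_tw|\le\kappa w^\beta$, the same splitting shows that
\begin{equation}\label{work}
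\int_0^t\!\!\int f_n\,\partial_tw\,dv\,d\tau\longrightarrow\int_0^t\!\!\int f\,\partial_tw\,dv\,d\tau .
\end{equation}
Then \eqref{ei} follows by lower semicontinuity, and $f$ is a global solution.

\textbf{Step 3: the regular times.} If $\beta=1$, Propositions \ref{P:pov} and \ref{P:tight} bound every moment of $f_n$ locally on $(0,\infty)$, uniformly in $n$. We then take $\mathcal R=(0,\infty)$.

Let $\beta>1$. Call $t_0$ good if, along some further subsequence, $\Theta_n(t_0,R)\to0$ as $R\to\infty$ uniformly in $n$. By \eqref{ent} and Fatou's lemma,
\[
\liminf_n\int f_n(t_0)\,w^\beta\log w\,dv<\infty
\]
for almost every $t_0$. So almost every $t_0$ is good. The time $0$ is good if $f_0\in L^1_\beta$.

Fix a good $t_0$ and its subsequence, and take $T>t_0$. Let $\varepsilon=\min(\varepsilon_\beta,\varepsilon_{2\beta})$ and $Y_n(t)=\int(w-R')_+^\beta f_n(t)\,dv$. Choose $R'$ so that $Y_n(t_0)\le2^{-\beta-1}\varepsilon$ for all $n$. We have $\Theta_n(t,2R')\le2^\beta Y_n(t)$. So, as long as $Y_n\le2^{-\beta}\varepsilon$, case ii) of Proposition \ref{P:pov} gives $Y_n'\le C'$. Hence there is $l>0$, independent of $n$, such that
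\[
\Theta_n(t,2R')\le\varepsilon\qquad\text{on }[t_0,t_0+l].
\]
By \eqref{mom}, $\|f_n\|_{2\beta}$ is uniformly bounded on $[t_0+\rho,t_0+l]$ for each $\rho>0$. On this interval $\Theta_n(t,R)\le C_\rho R^{-\beta}$. A second use of \eqref{mom} then bounds every moment on $[t_0+2\rho,t_0+l]$.

Let $\mathcal R$ be the union of the intervals $(t_0,t_0+l)$ over all good $t_0$. A good time outside $\mathcal R$ is the left endpoint of a component of $\mathcal R$, and there are only countably many such points. So the complement of $\mathcal R$ has measure zero.

In both cases the moment bounds pass to $f$. For $t\in\mathcal R$ they also give $\|f_n(t)\|_1\to\|f(t)\|_1$ along a subsequence. With \eqref{work}, this yields the energy balance at time $t$ and proves 2).

\textbf{Step 4: uniqueness on regular intervals.} Let $\tilde f$ be a second solution as in 3), and put $u=f-\tilde f$ and $F=f+\tilde f$. The functions $w^\beta Q^\pm(f,f)$ and $w^\beta Q^\pm(\tilde f,\tilde f)$ are integrable on $[t_0,t_1]\times\R^3$. We may therefore use \eqref{weak} with $\varphi=w^\beta\,\mathrm{sgn}\,u$, and we find
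\[
\frac d{dt}\|u\|_\beta\le\beta\kappa\|u\|_\beta+\frac12\int|u|F_*\big(\Delta(w^\beta)+2w_*^\beta\big)\,d\mu .
\]
If $\beta=1$, the right-hand side is at most $C\|u\|_1$.

If $\beta>1$, then $\Delta(w^\beta)\le\beta E^{\beta-1}w_*\le Cw^{\beta-1}w_*^\beta$ for all collisions. On $G$ we have $\Delta(w^\beta)\le-\alpha_0w^\beta+Lw^{\beta-1}$, as in the proof of \eqref{claim}. Since $\int_{w\le L}F\,dv\ge N/4$, Proposition \ref{P:kin} and Young's inequality give
\[
\frac d{dt}\|u\|_\beta\le-c\|u\|_{2\beta}+C\|F\|_{2\beta}\|u\|_{2\beta-1}+C\|u\|_\beta\le C\|u\|_\beta .
\]
In both cases $u=0$ by Gronwall's lemma. $\Box$

\begin{remark}
\begin{itemize}
\item[1)] Neither theorem restricts the size of $f_0$, and any of the directions of space may contract.
\item[2)] The kernels of \cite{NDT} have a bounded collision rate. For such kernels no truncation is needed, and the iteration in Proposition \ref{P:app} gives the unique non-negative solution for every $0\le f_0\in L^1$, with no lower bound on the scale factors.
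\item[3)] Both theorems hold on every Bianchi space-time of class A. In a left-invariant frame with structure constants $C^k_{ij}$, the covariant components $p_i$ of the momentum evolve, up to a sign convention, by the vector field $C^k_{ij}p^jp_k/w$. This field is tangent to the level sets of $w$, and it is divergence free because $C^i_{ij}=0$. If $v$ denotes the initial value along this flow, then $dv$ is preserved and \eqref{dw} holds. These are the only properties of the background that we used.
\item[4)] For $\beta>1$ we do not know whether $\mathcal R$ is all of $(0,\infty)$, nor whether uniqueness persists across a time outside $\mathcal R$. For $\beta=1$ we do not know whether the logarithmic moment is needed for uniqueness.
\end{itemize}
\end{remark}

\end{document}
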